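\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\dH}{d_{\mathrm{Hel}}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Posterior convergence for arbitrary stationary noise]{Posterior convergence for arbitrary stationary noise: Shepp's theorem and Gaussian limits without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bayes formula is available in an infinite-dimensional inverse problem when the translates of the noise distribution are dominated. We study what this hypothesis alone implies when the signals range over a Hilbert space. First, every dominated noise has a Cameron--Martin formula. Second, Shepp's theorem holds without independence: a stationary ergodic noise either has bounded Fisher information or is singular to its translates by a residual set of signals. The main result is a universality theorem. For every dominated stationary noise on $\Z^d$ and almost every carrier frequency, the posterior distributions given finitely many samples of a weak narrowband signal converge in law, with respect to the variation norm, to the posterior distribution for spherically invariant white noise. In the ergodic case the limit noise is Gaussian. No mixing, moment, Markov or smoothness condition is imposed on the noise, and the prior distribution and the forward mapping are arbitrary.
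\end{abstract}

\keywords{Statistical inverse problems, posterior distributions, non-Gaussian noise, admissible translates, Fisher information, local asymptotic normality}

\maketitle

\section{Introduction}

In a statistical inverse problem, an unknown $X$ is seen through $Y=L(X)+\varepsilon$, where the noise $\varepsilon$ is independent of $X$. The solution is the conditional distribution of $X$ given $Y$. Lasanen \cite{La} developed this theory for non-Gaussian noise with values in a locally convex Souslin space $G$. The basic hypothesis there is \emph{domination}: the distributions of $\varepsilon+L(x)$ are absolutely continuous with respect to one $\sigma$-finite measure. The convergence theorems of \cite{La} also require continuity and uniform integrability of the likelihood. These are checked from explicit formulas, for one family of noise models at a time.

The conclusions of \cite{La} express the hope that Cameron--Martin type formulas will reach a wide class of noise models, and they leave the speed of posterior convergence open. They also suggest that a simple infinite-dimensional posterior might approximate complicated finite-dimensional ones. We take up these three topics without choosing a noise model.
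\begin{enumerate}
\item[(i)] Which noise distributions have a Cameron--Martin formula?
\item[(ii)] Which stationary noise distributions are dominated, and how fast do their posterior distributions converge when the unknown is approximated?
\item[(iii)] Which posterior distributions arise in the limit of many samples?
\end{enumerate}
Throughout, $m$ is the distribution of $\varepsilon$, the signals belong to a Hilbert space $H\subset G$, and $m_h$ is the distribution of $\varepsilon+h$.

\subsection{Case (i): The Cameron--Martin formula}

Theorem \ref{cm} shows that the family $\{m_h:h\in H\}$ is dominated if and only if $m=f\nu$ for a probability measure $\nu$ such that
\[
\frac{d\nu_h}{d\nu}(y)=\exp\int_0^1\beta_h(y-th)\,dt ,\qquad h\in H,
\]
where $h\mapsto\beta_h$ is a bounded linear operator from $H$ to $L^2(\nu)$. For a Gaussian $\nu$ this is the Gaussian dominated noise of \cite[Section 5.3]{La}. That example thus has the form of the general case, once $\beta_h$ is allowed to be nonlinear in $y$.

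\subsection{Case (ii): Stationary noise and the speed of convergence}

Shepp \cite{Sh} proved that an i.i.d.\ sequence is equivalent to all its translates by $\ell^2$ exactly when it has an a.e.\ positive density with finite Fisher information. Theorem \ref{shepp} removes the independence. For a stationary ergodic noise, exactly one of the following holds.
\begin{itemize}
\item The Fisher information is bounded on the unit ball of $H$.
\item A residual set of signals $h\in H$ can be detected without error, that is, $m_h\perp m$.
\end{itemize}
In the first case, the mean posterior error caused by replacing $X$ with an approximation $X_n$ is at most linear in the errors of $X_n$ and $L(X_n)$ (Corollary \ref{rate}). Without stationarity, domination alone still gives posterior convergence in probability (Theorem \ref{conv}).

\subsection{Case (iii): The limit of the posterior distributions}

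Our main result, Theorem \ref{main}, concerns the $n^d$ samples
\[
Y_k\approx\sqrt2\,n^{-d/2}\re\bigl(e^{i\lambda\cdot k}L(X)(k/n)\bigr)+\varepsilon_k,\qquad k\in\{1,\dots,n\}^d .
\]
Here $L(X)\in L^2((0,1)^d;\mathbf C)$ is the envelope of a signal with carrier frequency $\lambda$, as in radar or lock-in measurements. The scaling keeps the energy of the signal fixed. Let $\varepsilon$ be any stationary random field whose translates by $\ell^2$ are dominated. We prove that for almost every $\lambda$, and for every prior and every $L$, the posterior distributions converge to the posterior distribution of
\[
L(X)+J^{-1/2}W,
\]
where $W$ is Gaussian white noise and $J$ is an independent positive random variable. This is the spherically invariant noise of \cite[Section 5.4]{La}, which appears there as one model of radar clutter among others. For weak narrowband signals at almost every frequency, it is the only possible limit.

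For ergodic noise, $J$ is the spectral density of the score field at $\lambda$. The limit noise level is therefore set by the Fisher information, and it can be lower than the power spectrum indicates.

The proof uses no central limit theorem. The square root of a translated density satisfies a first order equation. If the derivative of the score along the signal is nearly constant, the Gaussian likelihood nearly solves this equation. The score need not be differentiable, so we replace it by a smooth function of finitely many coordinates, whose derivative is handled by the ergodic theorem. Without mixing, the errors of this replacement may add up coherently over the sites. Lebesgue's differentiation theorem confines this to a null set of frequencies. That null set cannot be removed in general (Section \ref{exc}). For Gibbs noise we also obtain the limit at $\lambda=0$, which is plain grid refinement (Section \ref{gibbs}).

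\emph{Notations:} For finite measures, $\|\sigma-\sigma'\|$ is the total mass of $|\sigma-\sigma'|$. The Hellinger distance $\dH(\sigma,\sigma')$ is the $L^2$-distance between the square roots of their densities. We have $\dH(\sigma,\sigma')^2\le\|\sigma-\sigma'\|$, and $\|\sigma-\sigma'\|\le2\dH(\sigma,\sigma')$ for probability measures. On a metric space, $\dBL(\sigma,\sigma')$ is the supremum of $\int u\,d(\sigma-\sigma')$ over the $1$-Lipschitz functions $u$ with $|u|\le1$.

\subsection{A literature review}

\subsubsection{Admissible translates}
Shepp's theorem rests on Kakutani's criterion for product measures \cite{Ka}. Differentiability of product measures along $\ell^2$ was studied by Yamasaki and Hora \cite{YH} and by Shimomura \cite{Shi}. Bogachev \cite{Bo86} showed that quasi-invariant measures are dominated by smooth ones; see \cite{Bo10} for the general theory. The usual smoothing by convolution controls derivatives along a smaller space than $H$, whereas we need a bound in the norm of $H$ itself. We get it by applying the factorization theorem of Nikishin and Maurey \cite{Ni,Ma} to the generators of the translations. We have not found Theorems \ref{cm} and \ref{shepp} in the literature.

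\subsubsection{Posterior convergence}
Quantitative stability of posterior distributions has been established under regularity conditions on the likelihood by Stuart \cite{St}, Sprungk \cite{Sp}, and Garbuno-Inigo et al.\ \cite{GHHH}. The coupling inequality in Section \ref{sec4} is of a standard kind. The new point is that for stationary ergodic noise the required regularity follows from domination. Theorem \ref{main} is a counterpart, for the noise, of the result of Lassas and Siltanen \cite{LS} that total variation priors become Gaussian under refinement.

\subsubsection{Gaussian limits of experiments}
Proposition \ref{lan} is a statement of local asymptotic mixed normality, and its last step is Le Cam's argument that a quadratic log-likelihood forces a Gaussian score \cite{LY}. For independent noise much more is known, including asymptotic equivalence \cite{GN}. Zou and Reeves \cite{ZR} recently compared posterior quantities with Gaussian ones in high dimensions, for likelihoods with independent components. The results known to us for dependent noise assume a specific structure, such as autoregression or a linear filter of independent innovations \cite{Sw,DKW,HTSC}. Zschetzsche et al.\ \cite{Zs} approximate the score of a stationary noise by a local nonlinear filter in order to detect weak signals numerically. Approximations of that kind appear in our proof.

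Limit theorems at almost every frequency are modeled on the work of Peligrad and Wu \cite{PW}; see also \cite{PZ,Bj}. Those theorems give the limit distribution of Fourier sums under regularity or entropy conditions. Posterior convergence requires in addition that such sums, formed from the score, determine the likelihood ratios. This is the content of Lemma \ref{key} and Proposition \ref{lan}.

\section{Translations of measures}

Let $G$ be a locally convex Souslin space, and let $H$ be a separable real Hilbert space continuously embedded in $G$. Finite Borel measures on $G$ are Radon, and the Borel $\sigma$-algebra is generated by countably many continuous linear functionals \cite[Chapters 6 and 7]{Bo07}. In particular, $L^1(\sigma)$ and $L^2(\sigma)$ are separable for every finite measure $\sigma$.

Put $\sigma_h(B)=\sigma(B-h)$. The function $h\mapsto\sigma_h(B)$ is Borel by Fubini's theorem. The function $h\mapsto\|\sigma_h-\sigma\|$ is lower semicontinuous, being the supremum of $\int u\,d(\sigma_h-\sigma)$ over continuous $u$ with $|u|\le1$.

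\begin{definition}
A finite measure $\sigma$ is \emph{dominated} if all $\sigma_h$, $h\in H$, are absolutely continuous with respect to one $\sigma$-finite measure. It is \emph{quasi-invariant} if all $\sigma_h$ are equivalent. It has \emph{bounded Fisher information}, with constant $K$, if
\[
\dH(\sigma_h,\sigma)\le\tfrac12K\|h\|,\qquad h\in H.
\]
\end{definition}

We twice use the fact that a Borel mapping from $H$ to a separable metric space has a continuous restriction to some residual set \cite[Theorem 8.38]{Ke}. The following lemma is classical (cf.\ \cite{Bo10}).

\begin{lemma}\label{cont}
A finite measure $\sigma$ is dominated if and only if $\|\sigma_h-\sigma\|\to0$ as $h\to0$. In that case, let $(k_i)$ be dense in $H$ and put $\nu=\sum_{i\ge1}2^{-i}\sigma_{k_i}$. Then
\begin{equation}\label{null}
\nu(B)=0\quad\Longleftrightarrow\quad\sigma_h(B)=0\ \text{ for all }h\in H .
\end{equation}
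In particular, $\nu$ is quasi-invariant and $\sigma\ll\nu$.
\end{lemma}

\begin{proof}
Suppose that $\nu'$ dominates the translates. The mapping $h\mapsto d\sigma_h/d\nu'$ into the separable space $L^1(\nu')$ is weakly Borel, hence Borel. So it is continuous on a residual set $\Omega$. Given $h_n\to0$, choose $k\in\Omega\cap\bigcap_n(\Omega-h_n)$. Then $\|\sigma_{h_n}-\sigma\|=\|\sigma_{k+h_n}-\sigma_k\|\to0$.

Conversely, continuity at zero implies that $h\mapsto\sigma_h$ is continuous in variation everywhere. This gives \eqref{null}, and hence domination.
\end{proof}

For a quasi-invariant probability measure $\nu$, define
\[
(U_h\varphi)(y)=\varphi(y-h)\Bigl(\frac{d\nu_h}{d\nu}(y)\Bigr)^{1/2}
\]
on the complex space $L^2(\nu)$. This is a unitary representation of $H$, and $(|\varphi|^2\nu)_h=|U_h\varphi|^2\nu$. For $\varphi\ge0$ we have $\|U_h\varphi-\varphi\|=\dH((\varphi^2\nu)_h,\varphi^2\nu)$, so $U$ is strongly continuous by Lemma \ref{cont}.

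We call $\varphi$ a \emph{Lipschitz vector} if $\|U_h\varphi-\varphi\|\le C\|h\|$ for some $C$ and all $h\in H$. Then $|\varphi|$ is a Lipschitz vector with the same constant. The next proof is the Nikishin--Maurey argument \cite{Ni,Ma}, written out for our situation.

\begin{lemma}\label{dense}
The Lipschitz vectors are dense in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Fix a unit vector $\psi$, and let $H_f$ be the linear span of an orthonormal basis $(e_i)$ of $H$. The function $a(h)=\langle U_h\psi,\psi\rangle$ is continuous and positive definite. The theorems of Bochner and Kolmogorov give a distribution for a real sequence $(\eta_i)$ such that $Th=\sum_i\langle h,e_i\rangle\eta_i$ satisfies $\E e^{iTh}=a(h)$ for $h\in H_f$. The rule $e^{iTh}\mapsto U_h\psi$ extends to an isometry $V$ from the $L^2$-space of this distribution into $L^2(\nu)$, and $V(e^{iTh}w)=U_hVw$.

Consider the convex set $\mathcal K$ of finite sums $q=\sum_j(Th_j)^2$, where $h_j\in H_f$ and $\sum_j\|h_j\|^2\le1$. With independent standard normal variables $\gamma_j$,
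\[
\E e^{-s^2q/2}=\E\,a\Bigl(s\sum_j\gamma_jh_j\Bigr).
\]
Since $\E\|\sum_j\gamma_jh_j\|^2\le1$, the right side tends to $1$ as $s\to0$, uniformly in $q\in\mathcal K$. Given $\delta>0$, there is therefore an $M$ with $P(q>M)\le\delta$ for all $q\in\mathcal K$.

The set $\mathcal W=\{w:0\le w\le1,\ \E w\ge1-\delta\}$ is convex and weakly compact in $L^2$. Let $q_1,\dots,q_r\in\mathcal K$ and $R>0$. Each convex combination of the functions $\min(q_i,R)$ is bounded by some $q\in\mathcal K$, and $w=1_{\{q\le M\}}\in\mathcal W$ satisfies $\E[wq]\le M$. By the minimax theorem, a single $w\in\mathcal W$ satisfies $\E[w\min(q_i,R)]\le M$ for all $i$. Weak compactness and monotone convergence give $w\in\mathcal W$ with $\E[wq]\le M$ for all $q\in\mathcal K$.

Put $\varphi=V\sqrt w$. Then $\|\varphi-\psi\|^2=\E(1-\sqrt w)^2\le\delta$, and
\[
\|U_h\varphi-\varphi\|^2=\E\bigl[w|e^{iTh}-1|^2\bigr]\le\E[w(Th)^2]\le M\|h\|^2
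\]
for $h\in H_f$. The bound extends to $H$ by continuity.
\end{proof}

Let $D_h$ be the skew-adjoint generator of $t\mapsto U_{th}$, and let $\partial_h$ denote the derivative of a function in the direction $h$.

\begin{lemma}\label{score}
Let $m=\psi^2\nu$, $\psi\ge0$, be a probability measure with bounded Fisher information. Then $D_h\psi=\frac12\beta_h\psi$, where $h\mapsto\beta_h$ is a linear mapping from $H$ to $L^2(m)$ of norm at most $K$.

Let $u$ be a bounded Borel function that is $C^1$ on every line parallel to $h$, with $\partial_hu$ bounded. Then
\begin{equation}\label{prod}
D_h(u\psi)=\bigl(\tfrac12u\beta_h-\partial_hu\bigr)\psi,\qquad\int\partial_hu\,dm=\int u\beta_h\,dm .
\end{equation}
\end{lemma}

\begin{proof}
The quotients $(U_{th}\psi-\psi)/t$ are bounded in norm by $K\|h\|/2$. By the spectral theorem and Fatou's lemma, $\psi$ is in the domain of $D_h$. The group law and strong continuity show that $D_h\psi$ is linear in $h$. On $\{\psi=0\}$ the quotients have the sign of $t$, so $D_h\psi$ vanishes there. This defines $\beta_h$.

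The first identity in \eqref{prod} follows from $U_{th}(u\psi)=u(\cdot-th)U_{th}\psi$ by dominated convergence. The second follows from $\langle D_h(u\psi),\psi\rangle=-\langle u\psi,D_h\psi\rangle$.
\end{proof}

We call $\beta_h$ the \emph{score} of $m$. It is determined by the second identity in \eqref{prod}, so it does not depend on $\nu$.

\section{The representation of dominated noise}

\begin{theorem}[Cameron--Martin formula]\label{cm}
A probability measure $m$ on $G$ is dominated if and only if $m=f\nu$, where $\nu$ is a quasi-invariant probability measure with bounded Fisher information whose score satisfies
\begin{equation}\label{cmf}
\frac{d\nu_h}{d\nu}(y)=\exp\int_0^1\beta_h(y-th)\,dt
\end{equation}
for every $h\in H$ and $\nu$-a.e.\ $y$. The integral converges absolutely. If $m$ is quasi-invariant, $\nu$ can be chosen equivalent to $m$.
\end{theorem}

\begin{proof}
Sufficiency is clear. Let $m$ be dominated, and let $\nu^0$ be the measure given by Lemma \ref{cont}. Choose Lipschitz vectors $\varphi_i\to1$ in $L^2(\nu^0)$, with constants $C_i$. Choose $a_i>0$ so that $\sum a_iC_i^2<\infty$ and $\nu^1=\sum a_i|\varphi_i|^2\nu^0$ is a probability measure. Finally, put
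\[
\nu=\sum_{k\in H_0}c_k\nu^1_k,
\]
where $H_0$ is a countable dense subgroup of $H$ and the weights $c_k>0$ sum to one. The measures $\nu^0$, $\nu^1$ and $\nu$ are equivalent. Since $\dH(\sum\sigma_i,\sum\sigma_i')^2\le\sum\dH(\sigma_i,\sigma_i')^2$, both $\nu^1$ and $\nu$ have bounded Fisher information.

Fix $h$, and let $r_t=(d\nu_{th}/d\nu)^{1/2}=U_{th}1$. In $L^2(\nu)$ we have $r_t=1+\frac12\int_0^tU_{sh}\beta_h\,ds$. By Fubini's theorem there is a version such that, for a.e.\ $y$, the function $t\mapsto r_t(y)$ is nonnegative and locally absolutely continuous, and
\[
r_0(y)=1,\qquad\frac d{dt}r_t(y)=\tfrac12\beta_h(y-th)\,r_t(y)\quad\text{for a.e. }t .
\]
Formula \eqref{cmf} follows once we show that this function has no zeros.

Let $r^1_t$ be the corresponding continuous version for $\nu^1$, set equal to $1$ on the exceptional set. For $k\in H_0$, the inequality $\nu_{th}\ge c_k\nu^1_{k+th}$ gives
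\[
\frac{d\nu}{d\nu^1}(y)\,r_t(y)^2\ge c_k\frac{d\nu^1_k}{d\nu^1}(y)\,r^1_t(y-k)^2 .
\]
For a.e.\ $y$ this holds for rational $t$, and hence for all $t$. So the zeros of $t\mapsto r_t(y)$ lie in the closed set
\[
Z(y)=\{t:\ r^1_t(y-k)=0\text{ for all }k\in H_0\},
\]
which does not contain $0$.

The function $u(y)=\arctan\dist(0,Z(y))\in(0,\pi/2]$ is measurable, because $Z(y)$ is the zero set of the continuous function $t\mapsto\sum_kc_k\min(1,r^1_t(y-k))$. It is invariant under $H_0$. Thus $U_ku=u\,U_k1$ for $k\in H_0$, and by continuity for all $k\in H$. In particular, $u(y-sh)=u(y)$ a.e.\ for each $s\in\R$.

On the other hand, $r^1_{t+s}(y)=r^1_s(y)\,r^1_t(y-sh)$ and $r^1_s>0$ a.e., so $Z(y-sh)=Z(y)-s$ a.e. Therefore, for a.e.\ $y$,
\[
\dist(s,Z(y))=\dist(0,Z(y))>0\quad\text{for all rational }s .
\]
This forces $Z(y)=\emptyset$.
\end{proof}

Consequently, for every dominated noise and every forward mapping with values in $H$, the generalized Bayes formula of \cite[Section 3]{La} holds with a jointly measurable version of the likelihood
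\[
\rho(x,y)=f(y-L(x))\exp\int_0^1\beta_{L(x)}(y-tL(x))\,dt .
\]

\section{Converging approximations of the unknown}\label{sec4}

From now on $(F,d_F)$ is a complete separable metric space.

\begin{lemma}\label{kernel}
Let $P$ and $P'$ be probability measures on $F\times G$ with second marginals $P_2$ and $P_2'$. Let $\kappa$ and $\kappa'$ be any Borel versions of the conditional distributions of the first coordinate. Then
\[
\int\|\kappa(\cdot,y)-\kappa'(\cdot,y)\|\,P_2(dy)\le2\|P-P'\| .
\]
\end{lemma}

\begin{proof}
The left side equals $\|\kappa P_2-\kappa'P_2\|$, which is at most $\|P-P'\|+\|P_2'-P_2\|$.
\end{proof}

Let $L:F\to H$ be continuous, and let the pair $(X,X_n)$ of $F$-valued random variables be independent of $\varepsilon$. Put $Y=L(X)+\varepsilon$ and $Y_n=L(X_n)+\varepsilon$. Let $\mu$ and $\mu_n$ be any Borel versions of the posterior distributions of $X$ given $Y$ and of $X_n$ given $Y_n$. As in \cite{La}, both are evaluated at the actual observation $Y$.

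\begin{theorem}\label{conv}
We have
\begin{equation}\label{stab}
\E\,\dBL(\mu_n(\cdot,Y),\mu(\cdot,Y))\le\E\min(2,d_F(X,X_n))+2\,\E\|m_{L(X)}-m_{L(X_n)}\| .
\end{equation}
If $m$ is dominated, the left side tends to zero whenever $X_n\to X$ in distribution. If $m$ is not dominated, this fails for $F=H$, the identity $L$, and suitable $X$, $X_n$ and $\mu_n$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the conditional distribution of $X_n$ given $Y$. The conditional distribution of $(X,X_n)$ given $Y$ couples $\mu$ and $\kappa$. Hence the first term on the right bounds $\E\,\dBL(\kappa(\cdot,Y),\mu(\cdot,Y))$. The distributions of $(X_n,Y)$ and $(X_n,Y_n)$ differ in variation by at most $\E\|m_{L(X)}-m_{L(X_n)}\|$, so Lemma \ref{kernel} gives \eqref{stab}.

The left side of \eqref{stab} does not depend on how $X$ and $X_n$ are coupled. By Skorokhod's theorem we may assume that $X_n\to X$ a.s. The convergence then follows from Lemma \ref{cont}.

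Suppose that $m$ is not dominated, and let $(k_i)$ be dense in $H$. There are $h\in H$ and a Borel set $N$ with $m_h(N)>0$ and $m_{k_i}(N)=0$ for all $i$. Take $X=h$ and $X_n=k_{i_n}\to h$. On $N$ we may define $\mu_n(\cdot,y)$ to be a fixed point mass different from $\delta_h$.
\end{proof}

\section{Stationary noise}

In this section $(\tau_j)_{j\in\Z^d}$ is a group of continuous linear automorphisms of $G$ that map $H$ isometrically onto itself. We assume that $\tau_jh\to0$ weakly in $G$ as $|j|\to\infty$, for each $h\in H$. The main example is
\begin{equation}\label{lattice}
G=\R^{\Z^d},\qquad H=\ell^2(\Z^d),\qquad(\tau_jy)_k=y_{k+j}.
\end{equation}
Another is $G=\mathcal D'(\R^d)$ with a Sobolev space $H=H^s(\R^d)$ and integer translations. Stationarity and ergodicity refer to this group, and $\mathcal I$ denotes the invariant $\sigma$-algebra. For the ergodic theorems used below, see \cite{Kr}.

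A Borel function $w$ is \emph{strictly invariant} if $w(\tau_jy+h)=w(y)$ for all $y\in G$, $j\in\Z^d$ and $h\in H$. A set is strictly invariant if its indicator is.

\begin{lemma}\label{inv}
Let $\sigma$ be a stationary finite measure. Every $\sigma$-a.e.\ invariant function has a strictly invariant version.
\end{lemma}

\begin{proof}
We may assume that the function $w$ is bounded. Choose bounded Lipschitz functions $u_r$ of finitely many continuous linear functionals, with $\sum_r\|u_r-w\|_{L^1(\sigma)}<\infty$. The functions
\[
\bar u_r(y)=\limsup_{N\to\infty}N^{-d}\sum_{j\in\{1,\dots,N\}^d}u_r(\tau_jy)
\]
are strictly invariant, since $u_r(\tau_jy+\tau_jh)-u_r(\tau_jy)\to0$ as $|j|\to\infty$. By the ergodic theorem, $\|\bar u_r-w\|_{L^1(\sigma)}\le\|u_r-w\|_{L^1(\sigma)}$. Hence $\limsup_r\bar u_r$, set equal to zero where it is infinite, is the required version.
\end{proof}

\begin{proposition}\label{local}
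Let $m$ be stationary and dominated. There are increasing strictly invariant sets $A_r$ with $m(A_r)\to1$ such that each $m(\cdot\,|A_r)$ has bounded Fisher information.
\end{proposition}

\begin{proof}
Write $m=\psi^2\nu$ with $\psi\ge0$ and $\nu$ as in Lemma \ref{cont}. By \eqref{null}, the image $\tau_j\nu$ is equivalent to $\nu$. The unitary operators
\[
V_j\varphi=(\varphi\circ\tau_j^{-1})\,\bigl(d(\tau_j\nu)/d\nu\bigr)^{1/2}
\]
form a group and satisfy $V_j\psi=\psi$ and $V_jU_h=U_{\tau_jh}V_j$.

Let $\delta>0$. By Lemma \ref{dense}, there is a Lipschitz vector within distance $\delta$ of $\psi$, say with constant $C$. The vectors with these two properties form a closed convex set that is preserved by every $V_j$. By the mean ergodic theorem, this set contains a vector $\varphi$ fixed by all $V_j$. Replacing $\varphi$ by $|\varphi|$, we may assume $\varphi\ge0$. The measure $\sigma=\varphi^2\nu$ is stationary.

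We claim that $\sigma\ll m$. If $m(B)=0$, let $B'$ be a strictly invariant version of $\bigcup_j\tau_jB$ with respect to $m+\sigma$. Then $m_h(B')=m(B')=0$ for all $h$. By \eqref{null}, $\nu(B')=0$, and so $\sigma(B)=0$.

It follows that $\varphi=w\psi$, where $w=(d\sigma/dm)^{1/2}$ can be taken strictly invariant. Then $U_h\varphi-\varphi=w(U_h\psi-\psi)$. The set $A=\{w>1/2\}$ satisfies $m(G\setminus A)\le4\delta^2$ and
\[
\|U_h(1_A\psi)-1_A\psi\|=\|1_A(U_h\psi-\psi)\|\le2C\|h\| .
\]
A bound of this form persists under finite unions of such sets. Letting $\delta\to0$ gives the sets $A_r$.
\end{proof}

\begin{theorem}[Shepp's theorem without independence]\label{shepp}
Let $m$ be stationary and ergodic. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The measure $m$ has bounded Fisher information.
\item[(b)] We have $m_h\perp m$ for all $h$ in a dense $G_\delta$ subset of $H$.
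\end{enumerate}
Case (a) holds if and only if $m$ is dominated. In that case, $m$ is quasi-invariant as soon as $m_h\ll m$ for a dense set of $h$.
\end{theorem}

\begin{proof}
By Lemma \ref{cont}, (a) implies domination. The converse follows from Proposition \ref{local}, since $m(A_r)\in\{0,1\}$. Under (a), the mapping $h\mapsto m_h$ is continuous in variation. This proves the last assertion and excludes (b).

It remains to show that $m$ is dominated if (b) fails. By lower semicontinuity, $N=\{h:\|m_h-m\|<2\}$ is an $F_\sigma$ set. If (b) fails, $N$ is not meagre. Let $H_0$ be a countable dense subgroup of $H$, and put $\nu=\sum_{k\in H_0}c_km_k$ with positive summable weights. Then $\nu_k\sim\nu$ for $k\in H_0$.

Take increasing finite partitions that generate the Borel $\sigma$-algebra, and let $B_r(y)$ be the atom of the $r$th partition containing $y$. By the martingale theorem, the absolutely continuous part of $m_h$ with respect to $\nu$ has the density
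\[
a(h,y)=\limsup_{r\to\infty}\frac{m_h(B_r(y))}{\nu(B_r(y))},
\]
which is jointly measurable. So $h\mapsto a(h,\cdot)\in L^1(\nu)$ is Borel, and it is continuous on a residual set $\Omega$. We may assume that $\Omega+H_0=\Omega$.

Choose $h\in\Omega\cap N$ and put $\sigma=a(h,\cdot)\nu$. This measure is nonzero because $m\ll\nu$. For $k\in H_0$ we have $\sigma_k=a(h+k,\cdot)\nu$, so $\|\sigma_k-\sigma\|\to0$ as $k\to0$ in $H_0$. By lower semicontinuity, the same holds as $k\to0$ in $H$. Thus $\sigma'=\sigma_{-h}$ is a nonzero dominated measure with $\sigma'\le m$.

A sum of all the measures $\tau_j\sigma'$ with positive summable weights is again dominated. By ergodicity it is equivalent to $m$. Hence $m$ is dominated.
\end{proof}

Combining this with \eqref{stab}, we get the speed of posterior convergence.

\begin{corollary}\label{rate}
Let $m$ be stationary and ergodic, and suppose that $m_h$ and $m$ are not mutually singular for a non-meagre set of $h\in H$. There is a constant $K$, depending only on $m$ and $H$, such that for all $F$, $L$, $X$ and $X_n$ as in Section \ref{sec4},
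\[
\E\,\dBL(\mu_n(\cdot,Y),\mu(\cdot,Y))\le\E\,d_F(X,X_n)+2K\,\E\|L(X)-L(X_n)\| .
\]
\end{corollary}

\section{The limit of the posterior distributions}

We now work in the setting \eqref{lattice}. Let $\mathcal H=L^2((0,1)^d;\mathbf C)$, with the real inner product $\re\int g\bar g'$. Let $\T^d=(\R/2\pi\Z)^d$ carry the normalized Lebesgue measure.

Divide $(0,1)^d$ into the cubes $C_{n,k}$ of side $1/n$ with upper corners $k/n$, where $k\in\Lambda_n=\{1,\dots,n\}^d$. For $\lambda\in\T^d$, define $S_n:\mathcal H\to\ell^2(\Z^d)$ by
\[
(S_ng)_k=\sqrt2\,n^{d/2}\re\Bigl(e^{i\lambda\cdot k}\int_{C_{n,k}}g\Bigr),\qquad k\in\Lambda_n,
\]
and $(S_ng)_k=0$ otherwise. Then $\|S_n\|\le\sqrt2$.

Let $X$ have the prior distribution $\mu_X$ on $F$, and let $L:F\to\mathcal H$ be Borel. The observation is the finite-dimensional vector
\[
Y^n=\bigl(S_nL(X)+\varepsilon\bigr)\big|_{\Lambda_n}.
\]
For dominated noise, the posterior distribution of $X$ given $Y^n$ has a density $p_n$ with respect to $\mu_X$. We regard $p_n$ as a random element of $L^1(\mu_X)$, whose norm is the variation norm of posterior distributions.

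Let $W$ be Gaussian white noise on $\mathcal H$ and let $J\ge0$ be a random variable, with $X$, $J$ and $W$ independent. Define the random probability density $p_\infty\in L^1(\mu_X)$ by
\begin{equation}\label{limit}
p_\infty(x)\propto\exp\Bigl(J\langle L(X),L(x)\rangle+\sqrt J\,W(L(x))-\tfrac12J\|L(x)\|^2\Bigr).
\end{equation}
When $J>0$, this is the posterior density of $X$ given $L(X)+J^{-1/2}W$ \cite[Section 5.4]{La}.

\begin{theorem}\label{main}
Let $\varepsilon$ be a stationary random field on $\Z^d$ whose distribution $m$ is dominated. For every $\lambda$ in a set of full Lebesgue measure that depends only on $m$, there is an invariant function $J_\lambda:G\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] For all $F$, $L$ and $\mu_X$,
\[
(X,p_n)\longrightarrow(X,p_\infty)\quad\text{in distribution in }F\times L^1(\mu_X),
\]
where $J$ in \eqref{limit} has the distribution of $J_\lambda(\varepsilon)$.
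\item[(b)] Let $L$ be continuous and let $X_n\to X$ in distribution. The posterior distribution computed with the prior $\mu_{X_n}$ and evaluated at $Y^n$ differs from $p_n\mu_X$ by $o(1)$ in mean $\dBL$-distance.
\item[(c)] If $m$ is ergodic, $J_\lambda$ is a constant, and $\lambda\mapsto J_\lambda$ is the bounded spectral density of the score field $(\beta_{e_k})_{k\in\Z^d}$. If in addition $\E\varepsilon_0^2<\infty$, then $J_\lambda\ge1/f_\varepsilon(\lambda)$, where $f_\varepsilon$ is the density of the absolutely continuous part of the spectral measure of $\varepsilon$.
\end{enumerate}
\end{theorem}

Here $(e_k)$ is the standard basis of $\ell^2(\Z^d)$. By Theorem \ref{shepp}, every stationary ergodic field satisfies either the conclusions of Theorem \ref{main} or alternative (b) of Theorem \ref{shepp}.

In Sections \ref{s61} and \ref{s62} we assume that $m=\psi^2\nu$ is stationary and has bounded Fisher information. There $\E$ and $\|\cdot\|_2$ refer to $m$.

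\subsection{Local approximations of the score}\label{s61}

For a function $u$ on $G$ and a finitely supported $h$, write
\[
u[h]=\sum_kh_k\,u\circ\tau_k .
\]
Put $\beta=\beta_{e_0}$. Stationarity and \eqref{prod} give $\beta_{e_k}=\beta\circ\tau_k$, so $\beta_h=\beta[h]$.

Let $\mathcal C$ be the class of real $C^1$ functions $b$ of finitely many coordinates such that $b$ and its partial derivatives $\partial_jb$ belong to $L^2(m)$. This class is dense in the real space $L^2(m)$.

The identities \eqref{prod} remain valid for $u=\Psi(B,c)$, where $B\in\mathcal C$, the function $c$ is strictly invariant, and $\Psi$ is bounded and $C^1$ with a bounded first partial derivative. To see this, multiply $u$ by smooth cutoffs in the coordinates on which $B$ depends, and use that $D_h$ is closed. Truncating $B$ then gives
\begin{equation}\label{ibp}
\E[w\,\partial_hB]=\E[wB\beta_h]
\end{equation}
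for every $B\in\mathcal C$ and every bounded invariant $w$.

For real $u\in L^2(m)$, let $s_u$ be the spectral measure of $(u\circ\tau_k)_k$ on $\T^d$. It is symmetric and has mass $\|u\|_2^2$. Moreover, $\|u[h]\|_2^2=\int|\hat h|^2ds_u$, where $\hat h(\theta)=\sum_kh_ke^{ik\cdot\theta}$. Define
\[
|u|_\lambda^2=\limsup_{r\to0}\frac{s_u(\{|\theta-\lambda|<r\})}{\operatorname{Leb}(\{|\theta-\lambda|<r\})}.
\]
By Lebesgue's differentiation theorem, $|u|_\lambda^2=f_u(\lambda)$ a.e., where $f_u$ is the density of the absolutely continuous part of $s_u$.

\begin{definition}
A frequency $\lambda$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] there are $b_r\in\mathcal C$ with $|\beta-b_r|_\lambda\to0$, and
\item[(R2)] no measure $s_u$, $u\in L^2(m)$, has an atom at $2\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reg}
Almost every frequency is regular.
\end{lemma}

\begin{proof}
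Choose $b_r\in\mathcal C$ with $\sum_r\|\beta-b_r\|_2^2<\infty$. Then $\int\sum_r|\beta-b_r|_\lambda^2\,d\lambda<\infty$, which gives (R1) a.e. Atoms correspond to joint eigenvalues of the shifts, and these are countably many because $L^2(m)$ is separable.
\end{proof}

For $g\in C_c^\infty((0,1)^d;\mathbf C)$, define $h^n=h^n(g)$ by
\[
h^n_k=\sqrt2\,n^{-d/2}\re\bigl(e^{i\lambda\cdot k}g(k/n)\bigr).
\]
Then $\|h^n-S_ng\|\to0$.

\begin{lemma}\label{window}
For every real $u\in L^2(m)$,
\begin{equation}\label{spec}
\limsup_n\|u[h^n]\|_2\le C_g|u|_\lambda ,
\end{equation}
and $\|u[h^n]\|_2^2\to f_u(\lambda)\|g\|^2$ for a.e.\ $\lambda$. If $\lambda$ satisfies (R2) and $b\in\mathcal C$, then
\begin{equation}\label{erg}
\partial_{h^n}\bigl(b[h^n]\bigr)\to J_b\|g\|^2\ \text{ in }L^2(m),\qquad J_b=\sum_j\cos(\lambda\cdot j)\,\E[\partial_jb\,|\,\mathcal I].
\end{equation}
\end{lemma}

\begin{proof}
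For $v\in C_c^\infty$ and $\omega\in\T^d$, summation by parts gives
\begin{equation}\label{sbp}
\Bigl|n^{-d}\sum_kv(k/n)e^{ik\cdot\omega}\Bigr|\le C_v(1+n|\omega|)^{-d-1}.
\end{equation}
Hence $|\hat h^n(\theta)|^2\le Cn^d\sum_\pm(1+n|\theta\pm\lambda|)^{-2d-2}$. Integrate this against $s_u$ over dyadic annuli around $\pm\lambda$. The region at a fixed distance from $\pm\lambda$ contributes $O(n^{-d-2})$, and \eqref{spec} follows. At a Lebesgue point of $s_u$ with $2\lambda\ne0$, apply the same estimate to the measure $|s_u-f_u(\lambda)\operatorname{Leb}|$. Since $\|h^n\|\to\|g\|$, this gives the second assertion.

Next, $\partial_h(b[h])=\sum_j\sum_kh_kh_{k+j}\,(\partial_jb)\circ\tau_k$, where only finitely many $j$ occur. For fixed $j$,
\[
h^n_kh^n_{k+j}=n^{-d}\Bigl(\cos(\lambda\cdot j)|g(k/n)|^2+\re\bigl(e^{i\lambda\cdot(2k+j)}g(k/n)^2\bigr)\Bigr)+O(n^{-d-1}),
\]
and only $O(n^d)$ indices $k$ contribute. The sums in \eqref{sbp} converge boundedly to $1_{\{\omega=0\}}\int v$. By the spectral theorem, the first term therefore contributes $\cos(\lambda\cdot j)\|g\|^2\,\E[\partial_jb\,|\,\mathcal I]$ in the limit. By (R2), the second contributes zero.
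\end{proof}

\subsection{The likelihood ratios}\label{s62}

Let $\chi\in C_c^1(\R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Put $\chi_R=\chi(\cdot/R)$ and
\[
\Phi_t(z,c)=\chi_R(c)\,\chi_R(z-tc)\exp\bigl(tz/2-t^2c/4\bigr),\qquad0\le t\le1 .
\]
The constant in the next lemma does not depend on the size of the support of $h$.

\begin{lemma}\label{key}
Let $h$ be finitely supported, let $B\in\mathcal C$, and let $c\in L^2(m)$ be strictly invariant. Then
\[
\|U_h\psi-\Phi_1(B,c)\psi\|\le\|1-\chi_R(c)\chi_R(B)\|_2+C_R\bigl(\|B-\beta_h\|_2+\|\partial_hB-c\|_2\bigr),
\]
where $C_R$ depends only on $R$ and $\chi$.
\end{lemma}

\begin{proof}
The function $\Phi$ and its first derivatives are bounded in terms of $R$, and
\[
\partial_t\Phi_t+c\,\partial_z\Phi_t=\tfrac12z\Phi_t .
\]
Put $\varphi_t=\Phi_t(B,c)\psi$. This is a $C^1$ curve in $L^2(\nu)$ that lies in the domain of $D_h$. By \eqref{prod},
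\[
\frac d{dt}\varphi_t-D_h\varphi_t=\Bigl(\tfrac12(B-\beta_h)\Phi_t(B,c)+(\partial_hB-c)\,\partial_z\Phi_t(B,c)\Bigr)\psi .
\]
Applying $U_{-th}$ to the left side gives the derivative of $U_{-th}\varphi_t$. Integration over $[0,1]$ yields
\[
\|\varphi_1-U_h\varphi_0\|\le C_R\bigl(\|B-\beta_h\|_2+\|\partial_hB-c\|_2\bigr).
\]
Finally, $\|U_h\psi-U_h\varphi_0\|=\|1-\chi_R(c)\chi_R(B)\|_2$.
\end{proof}

Let $\sigma^{(n)}$ denote the marginal of a measure $\sigma$ on $\R^{\Lambda_n}$. Let $\ell_n(h)$ be the density of the absolutely continuous part of $m_h^{(n)}$ with respect to $m^{(n)}$. Put $Z_n(g)=\beta[h^n(g)]$.

\begin{proposition}\label{lan}
Let $\lambda$ be regular. There is a strictly invariant integrable function $J\ge0$ such that the following hold under $m$ for all $g\in C_c^\infty((0,1)^d;\mathbf C)$.
\begin{enumerate}
\item[(a)] For every bounded invariant $w$, we have $\E[wZ_n(g)^2]\to\E[wJ]\,\|g\|^2$.
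\item[(b)] We have $\E\,\ell_n(h^n)\to1$, and $\ell_n(h^n)-\exp(Z_n(g)-J\|g\|^2/2)\to0$ in probability.
\item[(c)] The finite-dimensional distributions of $(J,Z_n(\cdot))$ converge to those of $(J,\sqrt J\,W(\cdot))$, with $W$ independent of $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z_n=Z_n(g)$. Since $\|Z_n\|_2\le K\|h^n\|$, this sequence is bounded in $L^2(m)$. Let $b_r$ be as in (R1), with all $|\beta-b_r|_\lambda$ finite.

\emph{Step 1: the function $J$.} By \eqref{ibp} and \eqref{erg}, for $b\in\mathcal C$ and bounded invariant $w$,
\begin{equation}\label{Jb}
\E[wJ_b]\,\|g\|^2=\lim_n\E\bigl[w\,b[h^n]\,Z_n\bigr].
\end{equation}
Take $g\ne0$, $b=b_r-b_s$ and $w=\operatorname{sgn}J_b$. Then \eqref{spec} gives
\[
\E|J_{b_r}-J_{b_s}|\le C\bigl(|\beta-b_r|_\lambda+|\beta-b_s|_\lambda\bigr).
\]
So $J_{b_r}$ converges in $L^1(m)$ to an invariant function $J$, which does not depend on $g$. Taking $b=b_r$ in \eqref{Jb} and letting $r\to\infty$ proves (a), and hence $J\ge0$. We choose strictly invariant versions of $J$ and all $J_{b_r}$.

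\emph{Step 2: approximation in variation.} Put $Q=J\|g\|^2$, $B=b_r[h^n]$ and $c=J_{b_r}\|g\|^2$. We have
\[
\|1-\chi_R(c)\chi_R(B)\|_2^2\le\E|c|/R+\|B\|_2^2/R^2 .
\]
Both $\E|c|$ and $\limsup_n\|B\|_2$ are bounded in $r$. For $R\ge1$, Lemmas \ref{key} and \ref{window} therefore give
\[
\limsup_n\|U_{h^n}\psi-\Phi_1(B,c)\psi\|\le CR^{-1/2}+C_RC_g|\beta-b_r|_\lambda ,
\]
with $C$ independent of $r$ and $R$.

As first $n\to\infty$ and then $r\to\infty$, both $(B,c)$ and $(B,\partial_{h^n}B)$ differ from $(Z_n,Q)$ by amounts that tend to zero in probability. Since $\Phi_1$ is bounded and uniformly continuous, the function $M_n=\Phi_1(Z_n,Q)^2$ satisfies
\begin{equation}\label{tv}
\limsup_n\|m_{h^n}-M_nm\|\le C'R^{-1/2}.
\end{equation}
For the same reason, $M_{n,r}=\Phi_1(B,\partial_{h^n}B)^2$ satisfies $\lim_r\limsup_n\E|M_n-M_{n,r}|=0$.

Because $g$ has compact support in $(0,1)^d$, the function $M_{n,r}$ depends only on the coordinates in $\Lambda_n$ when $n$ is large. Passing to marginals, we get
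\[
\E|\ell_n(h^n)-M_{n,r}|+1-\E\,\ell_n(h^n)=\|m_{h^n}^{(n)}-M_{n,r}m^{(n)}\|\le\|m_{h^n}-M_{n,r}m\| .
\]
Hence
\[
\limsup_n\bigl(\E|\ell_n(h^n)-M_n|+1-\E\,\ell_n(h^n)\bigr)\le C'R^{-1/2}.
\]
On the event $\{Q\le R,\ |Z_n-Q|\le R\}$ we have $M_n=e^{Z_n-Q/2}$. The probability of this event tends to one as $R\to\infty$, uniformly in $n$. This proves (b).

\emph{Step 3: the limit distribution.} Suppose that $(J,Z_n)$ converges in distribution to $(J,Z)$ along a subsequence. Let $w:\R\to[0,1]$ be continuous. Strict invariance gives $\int w(J)\,dm_{h^n}=\E\,w(J)$. By \eqref{tv},
\[
\bigl|\E[w(J)\Phi_1(Z,Q)^2]-\E\,w(J)\bigr|\le C'R^{-1/2}.
\]
Monotone convergence as $R\to\infty$ gives $\E[e^{Z-Q/2}\,|\,J]=1$. The same argument applies to $tg$ along the same subsequence. Thus, almost surely, $\E[e^{tZ}\,|\,J]=e^{t^2Q/2}$ for all rational $t$. Given $J$, the variable $Z$ is therefore centered normal with variance $J\|g\|^2$. Since $Z_n(g)$ is real-linear in $g$, tightness and the Cram\'er--Wold device prove (c).
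\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume first that $m$ has bounded Fisher information. Let $\lambda$ be regular, and let $J_\lambda$ be the function $J$ of Proposition \ref{lan}.

\emph{Convergence of the likelihood functions.} Put $\ell(g)=\exp(\sqrt J\,W(g)-J\|g\|^2/2)$. These variables have mean one and are continuous in probability in $g$, so they are continuous in $L^1$. For $h,h'\in\ell^2$ we have
\begin{equation}\label{lip}
\E|\ell_n(h)-\ell_n(h')|\le\|m_h-m_{h'}\|\le\min(2,K\|h-h'\|).
\end{equation}
Using jointly measurable versions, define random elements of $L^1(\mu_X)$ by
\[
\xi_n(x)=\ell_n(S_nL(x)),\qquad\xi(x)=\ell(L(x)),
\]
where $\xi_n$ is considered under $m$. We claim that
\begin{equation}\label{xi}
\xi_n\to\xi\ \text{ in distribution in }L^1(\mu_X),\qquad\E\|\xi_n\|_1\to1=\E\|\xi\|_1 .
\end{equation}
If $L$ takes finitely many values, all in $C_c^\infty$, this follows from Proposition \ref{lan} and \eqref{lip}. A general $L$ is a pointwise limit of such Borel mappings $L'$. Replacing $L$ by $L'$ changes $\xi_n$ by at most $\E\min(2,\sqrt2K\|L(X)-L'(X)\|)$ in mean norm. This tends to zero uniformly in $n$, and the corresponding change in $\xi$ also tends to zero. So \eqref{xi} holds. In particular, the variables $\|\xi_n\|_1$ are uniformly integrable.

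\emph{Convergence of the posterior distributions.} The distribution $P_n$ of $(X,Y^n)$ is bounded below by the measure $\xi_n\,(\mu_X\otimes m^{(n)})$, whose mass tends to one. Let $P_n'$ be this measure after normalization, so that $\|P_n-P_n'\|\to0$. Under $P_n'$ the posterior density is $\xi_n/\|\xi_n\|_1$. For a bounded Lipschitz function $\Gamma$ on $F\times L^1(\mu_X)$, Lemma \ref{kernel} gives
\[
\E\,\Gamma(X,p_n)=\E\,\widetilde\Gamma(\xi_n)+o(1),\qquad\widetilde\Gamma(\zeta)=\int\Gamma\bigl(x,\zeta/\|\zeta\|_1\bigr)\zeta(x)\,\mu_X(dx),
\]
with $\widetilde\Gamma(0)=0$. The functional $\widetilde\Gamma$ is continuous on the positive cone of $L^1(\mu_X)$ and bounded by a multiple of $\|\zeta\|_1$. By \eqref{xi}, $\E\,\widetilde\Gamma(\xi_n)\to\E\,\widetilde\Gamma(\xi)$. Weighting by $\xi(x)$ preserves the distribution of $J$ and shifts $W$ by $\sqrt J\,L(x)$. Hence $\E\,\widetilde\Gamma(\xi)=\E\,\Gamma(X,p_\infty)$, which proves (a).

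\emph{Positivity.} Let $b(y)=\arctan y_0$. Then $J_b>0$ a.e., and $|b|_\lambda<\infty$ for a.e.\ $\lambda$. For such $\lambda$, apply \eqref{Jb} with $w=1_{\{J=0\}}$. By the Cauchy--Schwarz inequality, \eqref{spec} and Proposition \ref{lan}(a), the right side vanishes. So $J>0$ a.e., and we set $J=1$ on the remaining null set.

\emph{General dominated noise.} Take the sets $A_r$ of Proposition \ref{local}. By Lemma \ref{reg}, for a.e.\ $\lambda$ the above applies to all the measures $m(\cdot\,|A_r)$ at once. By \eqref{prod} with $u=1_{A_r}$, the score of $m(\cdot\,|A_r)$ is the restriction of the score of $m(\cdot\,|A_{r+1})$. By Proposition \ref{lan}(a), the corresponding functions $J$ agree on $A_r$. They therefore define $J_\lambda$ almost everywhere.

Replacing $m$ by $m(\cdot\,|A_r)$ changes $P_n$, and also the distribution of $J_\lambda(\varepsilon)$, by at most $2m(G\setminus A_r)$ in variation. By Lemma \ref{kernel}, it changes $\E\,\Gamma(X,p_n)$ by at most $C_\Gamma\,m(G\setminus A_r)$, uniformly in $n$. The same bound holds for $\E\,\Gamma(X,p_\infty)$. Letting $r\to\infty$ proves (a).

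\emph{Parts (b) and (c).} Couple $X_n\to X$ a.s., and apply \eqref{stab} on $\R^{\Lambda_n}$ with the forward mapping $S_nL$. The right side tends to zero by Lemma \ref{cont}, because $\|S_n\|\le\sqrt2$. This proves (b).

If $m$ is ergodic, it has bounded Fisher information and $J_\lambda$ is constant. The inequality $\int|\hat h|^2ds_\beta\le K^2\|h\|^2$ shows that $s_\beta$ has a density bounded by $K^2$. Lemma \ref{window} and Proposition \ref{lan}(a) identify this density with $J_\lambda$. If $\E\varepsilon_0^2<\infty$, then $b(y)=y_0$ belongs to $\mathcal C$ and $J_b=1$. The Cauchy--Schwarz inequality in \eqref{Jb} gives $1\le f_\varepsilon(\lambda)J_\lambda$ for a.e.\ $\lambda$. \qed

\begin{remark}\label{zero}
When the Fisher information is bounded, the proof gives (a) and (b), with $J\ge0$, at every regular frequency. It also applies at $\lambda=0$ if (R1) holds there, provided that we take $\mathcal H$ to consist of real functions and omit the factor $\sqrt2$ from $S_n$ and $h^n$. Indeed, (R2) was used only for \eqref{erg}, which now follows from $h^n_kh^n_{k+j}=n^{-d}g(k/n)^2+O(n^{-d-1})$.
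\end{remark}

\section{Examples of noise}

\subsection{Independent noise}

Let the $\varepsilon_k$ be i.i.d.\ with a density $q$ of finite Fisher information $I$. Then $\beta=-(q'/q)(y_0)$. Approximate $\beta$ by centered functions $b\in\mathcal C$ of $y_0$ alone. The spectral measure of $\beta-b$ is flat, so (R1) holds at every frequency, and $J=I$. This is the classical case. For Laplace noise $I=2/\operatorname{Var}\varepsilon_0$. The limit noise thus has half the variance of the white noise to which the rescaled field $\varepsilon$ itself converges.

\subsection{Gibbs noise}\label{gibbs}

Let $m$ be stationary. Suppose that the conditional density of $\varepsilon_0$ given the other coordinates is proportional to $e^{-V}$, where $V$ is a $C^2$ function of finitely many coordinates and $\partial_0V\in\mathcal C$.

The square root of this conditional density has a square integrable derivative in $y_0$. So Lemma \ref{score} applies along every finite-dimensional coordinate subspace, with $\beta=\partial_0V$. Integration by parts gives $\E[\beta_{e_0}\beta_{e_k}]=\E[\partial_k\partial_0V]$, which vanishes for all but finitely many $k$. Hence $\dH(m_h,m)\le\frac12\|\beta_h\|_2\le\frac12K\|h\|$ for finitely supported $h$. By lower semicontinuity and Lemma \ref{cont}, $m$ is dominated, and the bound extends to $\ell^2$.

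Since $\beta\in\mathcal C$, condition (R1) holds at every frequency. By Remark \ref{zero}, grid refinement without a carrier leads to \eqref{limit} with
\[
J=\sum_j\E[\partial_j\partial_0V\,|\,\mathcal I].
\]
Neither uniqueness of the Gibbs measure nor decay of correlations is needed.

\subsection{Exceptional frequencies}\label{exc}

Let $d=1$, fix $\lambda\in(0,\pi)$, and put $a_r=2^{-r^2}$. Let $\varepsilon$ be Gaussian with an even spectral density $1\le f\le2$. Suppose that, for large $r$, the density equals $1$ and $2$ alternately on the sets $a_{r+1}<|\theta\pm\lambda|\le a_r$. This noise is ergodic and quasi-invariant under $\ell^2$.

The Fisher information of the samples in $\Lambda_n$ along $h^n$ lies between $\|h^n\|^4/\int|\hat h^n|^2f$ and $\int|\hat h^n|^2/f$. For $n$ close to $(a_ra_{r+1})^{-1/2}$, almost all the mass of $|\hat h^n|^2$ lies in the $r$th of these sets. The information therefore has the two limit points $\|g\|^2$ and $\|g\|^2/2$. If $L(X)$ takes the two values $0$ and $g\ne0$, the posterior distributions do not converge. So the null set in Theorem \ref{main} cannot be omitted.

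\section{Conclusions}

Domination along a Hilbert space is a condition on null sets only, but it determines much of the statistical inverse problem. It gives a Cameron--Martin formula and posterior convergence for all weakly converging priors. For stationary ergodic noise it is equivalent to bounded Fisher information, and the posterior error is then at most linear in the approximation error. For stationary lattice noise it also forces the limit of the finite-dimensional posterior distributions, at almost every frequency, to be the spherically invariant posterior of \cite{La}.

Our convergence statements hold in mean or in distribution over the observation. They do not replace the theorems of \cite{La} for one fixed observation, which need a continuous version of the likelihood. We have not characterized the regular frequencies of a given noise, and we have not treated signals of infinite energy, for which the problem is in general undominated.

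\end{document}
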